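\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\He}{\mathrm{He}}

\title{Power considerations for exact randomization tests in multi-level cluster randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine how much power a multi-level cluster randomized trial must give up to control its type I error rate for every outcome distribution and every correlation structure. We allow any number of levels, randomization at any level, and any restriction on the randomization. Power is evaluated under the Gaussian planning model behind the usual sample size formulas. We derive an asymptotically exact expression for the difference in power between the $t$-test and the most powerful exact test, and a finite-sample bound that holds for every effect size. Both are governed by an effective number of allocations, which can be computed before the trial starts. Under complete randomization of $N$ clusters, the loss has exact order $N^{-3}$, with an explicit constant. Under any constraint that retains a fraction $\pi$ of the allocations, it is $O\{\log^2(e/\pi)/N^2\}$, and this order is attained. At the 5\% level, if the $t$-test reaches 80\% power with $N\ge10$ clusters, then the ordinary permutation test reaches it with $N+2$ clusters, whatever the effect size and the intraclass correlations.

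\medskip\noindent\emph{Key words:} Cluster randomized trials; Constrained randomization; Gegenbauer polynomials; Permutation test; Sample size.
\end{abstract}

\section{Introduction}
Cluster randomized trials (CRTs) often have several nested levels and few units at the top. Wang et al.\ (2021) derived sample size formulas for generalized estimating equations (GEE) analyses of four-level CRTs. Their simulations suggested that a $t$-test with the variance estimator of Kauermann and Carroll (2001) has about the intended size and power with eight or more clusters. That test, however, has no finite-sample guarantee for non-Gaussian outcomes, unequal cluster sizes or a misspecified variance. Randomization tests do have such a guarantee (Gail et al., 1996; Braun and Feng, 2001). The design question is therefore how many more clusters the guarantee requires, and how the answer depends on the way the trial is randomized.

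Table \ref{tb:old} summarizes existing results. Hoeffding (1952) proved that the permutation test and the $t$-test have the same limiting power. Albers, Bickel and van Zwet (1976) and Bickel and van Zwet (1978) showed that the difference is $o(N^{-1})$ under normality, but their expansions do not identify its order. For restricted randomization, Moulton (2004) recommended inspecting how often pairs of clusters share an arm, Nordin and Schultzberg (2022) proposed a related index, and Li et al.\ (2016) studied power by simulation. Krieger et al.\ (2020) computed power assuming a common absolute correlation between allocations, and Koning and Hemerik (2024) did so for subgroups with orthogonal allocations. Kim and Kim (2026) characterized the permutation distributions that lose no power in the limit. The closest work in technique is that of He et al.\ (2019). They viewed a permutation $p$-value as the fraction of allocations in a spherical cap and computed its null variance, in order to approximate small $p$-values.

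\begin{table}[htbp]\centering\small
\caption{Results comparing randomization tests with normal-theory tests.}\label{tb:old}
\begin{tabular}{lll}\toprule
Reference & Scheme & Result\\\midrule
Hoeffding (1952) & Complete, blocked & Loss is $o(1)$\\
Bickel and van Zwet (1978) & Complete & Loss is $o(N^{-1})$\\
He et al.\ (2019) & Any finite set & Null variance of the $p$-value\\
Krieger et al.\ (2020) & Equicorrelated & Integral formula for power\\
Koning and Hemerik (2024) & Orthogonal allocations & Power of a Monte Carlo $z$-test\\
Kim and Kim (2026) & Any permutation law & Criterion for loss $o(1)$\\
This article & Any & Leading term; finite-sample bound\\\bottomrule
\end{tabular}
\end{table}

To our knowledge, the size of the loss was not known even for complete randomization. We obtain its leading term for every scheme (Theorem \ref{thm:main}) and bound it in finite samples (Theorem \ref{thm:finite}). The bound implies that one additional cluster per arm pays for exact inference (Theorem \ref{thm:two}). All proofs are in the Appendices.

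\section{Exact tests and the effective number of allocations}\label{sec:setup}
We first consider a balanced trial with $H$ levels, in which a level-$s$ unit contains $n_s$ evaluations and $n_1=1$. Two evaluations whose smallest common unit is at level $s$ have intraclass correlation coefficient (ICC) $\varrho_s$, with $\varrho_1=1$ and $\varrho_{H+1}=0$. The correlation matrix is assumed positive definite. Its eigenvalues are
\[
\lambda_r=\sum_{s\le r}n_s(\varrho_s-\varrho_{s+1}),\qquad r=1,\dots,H,
\]
as in Theorem 1 of Wang et al.\ (2021) when $H=4$.

Suppose that the $n$ units at level $r$ are randomized in $B$ blocks of even size $m$, with half of each block in each arm. For $r<H$ the blocks are the level-$(r+1)$ units. For $r=H$ they are strata, and an unstratified CRT has $B=1$ and $n=m=N$. An allocation is a vector $z\in\{-1,1\}^n$ that sums to zero in every block. A \emph{scheme} is any probability distribution $p$ on allocations, and \emph{complete randomization} is the uniform one. The unit vectors $v_z=z/\sqrt n$ lie in the space of within-block contrasts, whose dimension is $D=B(m-1)$. We assume $D\ge3$.

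In the \emph{planning model}, the evaluations $Y$ are Gaussian with variance $\sigma^2$ and the above correlations. Their means are a block mean plus $\beta z_i/2$ in unit $i$. Within-block contrasts are eigenvectors with eigenvalue $\lambda_r$. Hence the block-centered unit means, multiplied by $\{n_r/(\sigma^2\lambda_r)\}^{1/2}$, form a vector
\begin{equation}\label{eq:model}
X\mid z\sim\mathcal N(\delta v_z,I_D),\qquad \delta=\frac{\beta}{2}\sqrt{\frac{n\,n_r}{\sigma^2\lambda_r}}.
\end{equation}
The rest of the data is independent of $X$, with a law free of $\beta$ and $z$. Let $U_z$ be the two-sided $p$-value of the $t$-test of $\beta=0$ on $D-1$ degrees of freedom. It is a decreasing function of $|v_z'X|/|X|$. In an unstratified CRT with the identity link, this is the GEE $t$-test recommended by Wang et al.\ (2021).

A test $\psi(z,Y)\in[0,1]$ is \emph{exact} at level $\alpha$ if $\sum_zp(z)\psi(z,Y)\le\alpha$ for every $Y$. Equivalently, it has level $\alpha$ whenever the law of the outcomes does not depend on the allocation, whatever that law is. The \emph{randomization $t$-test} rejects on the allocations with the smallest $U_z$, up to total probability $\alpha$, randomizing at the boundary. The \emph{ordinary permutation test} does not reject at the boundary. By power we mean the average of the rejection probabilities at $\beta$ and $-\beta$. The following Proposition is a version of the result of Lehmann and Stein (1949).

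\begin{proposition}\label{prop:LS}
Under the planning model, the randomization $t$-test is most powerful among all exact tests, including those that use the true ICCs and variance.
\end{proposition}

The unavoidable loss from exact inference is therefore
\[
\Delta=(\text{power of the $t$-test})-(\text{power of the randomization $t$-test}).
\]
To describe it, let $\rho=v_z'v_{\tilde z}$ be the correlation between two independent draws from the scheme. Define the Gegenbauer polynomials by $P_0=1$, $P_1(x)=x$ and
\begin{equation}\label{eq:rec}
(k+D-2)P_{k+1}(x)=(2k+D-2)xP_k(x)-kP_{k-1}(x),
\end{equation}
and put
\begin{equation}\label{eq:K}
d_k=\E P_k(\rho),\qquad K=1\Big/\sup_{k=2,4,6,\dots}d_k .
\end{equation}
The $d_k$ are nonnegative, and are familiar from the theory of spherical designs (Delsarte, Goethals and Seidel, 1977). Sums and suprema involving $d_k$ always run over even $k\ge2$. We call $K$ the \emph{effective number of allocations}. Under the Gaussian null, averaging any function of $U_z$ over the scheme reduces its variance at least by the factor $K$, as if $K$ independent draws were averaged.

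\section{Power and sample size considerations}
\subsection{A general expression for the loss of power}
Let $\varphi$ be the standard normal density, $c$ its upper $\alpha/2$ quantile, and $\He_k$ the monic Hermite polynomials orthogonal with respect to $\varphi$. Write
\[
h=\tfrac12\,\delta\{\varphi(\delta-c)-\varphi(\delta+c)\}.
\]
In a large CRT, one more cluster raises the power by about $h/N$. Thus $N\Delta/h$ expresses the loss as a number of clusters.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$ and $\delta>0$. Along any sequence of trials and schemes with $D\to\infty$ and $K\to\infty$,
\begin{equation}\label{eq:main}
\Delta=h\sum_{k=2,4,\dots}\frac{\He_{k-1}(c)^2}{k!}\,d_k+o(K^{-1}).
\end{equation}
If $c^2\notin\{3,\,5\pm\sqrt{10}\}$, in particular if $\alpha$ is $0.01$, $0.05$ or $0.10$, then the remainder is negligible relative to the sum, and
\[
\Delta\asymp K^{-1}\asymp d_2+d_4+d_6 .
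\]
\end{theorem}

Here $\asymp$ means that the ratio is bounded above and below by positive constants. At the 5\% level the sum begins $1.92\,d_2+0.113\,d_4+0.400\,d_6$. The number of levels and the ICCs enter only through $\delta$. Two special cases follow.

\begin{example}\label{ex:complete}
(\textbf{Complete randomization at any level}) As $D\to\infty$,
\begin{equation}\label{eq:complete}
\Delta=\frac{h\,(c^3-3c)^2(6+\kappa_m)}{24\,D^3}+o(D^{-3}),\qquad
\kappa_m=-\frac{2(m-1)(m-4)}{m(m-3)}\in[-2,0].
\end{equation}
For an unstratified CRT with 5\% level and 80\% power, $\Delta\sim0.178\,N^{-3}$.
\end{example}

\begin{example}\label{ex:constr}
(\textbf{Constrained randomization}) Let the scheme in an unstratified CRT be uniform on any set that contains at least a fraction $\pi$ of all allocations. If $\log(e/\pi)=o(N)$, then
\begin{equation}\label{eq:constr}
\Delta=O\{\log^2(e/\pi)/N^2\}.
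\end{equation}
For $\pi\le1/4$ this order is attained by some constraints. Thus every constraint with $\log(1/\pi)=o(\sqrt N)$ costs a vanishing fraction of one cluster, even when the balanced covariates carry no information, and $\sqrt N$ cannot be improved.
\end{example}

\begin{remark}
Complete randomization minimizes $\Delta$ among all schemes with the same blocks. Indeed, it can be generated by drawing from any given scheme and then permuting units at random within blocks. Averaging that scheme's test over the permutation, given the final allocation, yields an exact test with the same power. No scheme and no exact test can therefore improve on \eqref{eq:complete}.
\end{remark}

\begin{remark}
We have $d_2=\{D/(D-1)\}\|\E v_zv_z'-I_D/D\|_F^2$. So $d_2$ measures the departure of the pairwise co-assignment probabilities from those of complete randomization, which is what Moulton (2004) proposed to inspect. That check alone does not determine the loss. The $N-1$ balanced rows of a normalized Hadamard matrix, with their negatives, have $d_2=0$ but $K\asymp N$. They lose power of order $N^{-1}$ rather than $N^{-3}$.
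\end{remark}

\subsection{A finite-sample bound and the required number of clusters}
Planning a small trial requires a bound without asymptotics.

\begin{theorem}\label{thm:finite}
Suppose $\alpha\le0.05$, $D\ge11$ and $\alpha K\ge2$. For every scheme and every effect size,
\begin{equation}\label{eq:finite}
0\le\Delta\le\frac{3+\log(\alpha K)}{8\alpha K}.
\end{equation}
\end{theorem}

By Theorem \ref{thm:main}, the dependence on $K$ is optimal apart from the logarithm. To plan an exact analysis, one may add the right side of \eqref{eq:finite} to the target power of the $t$-test. For complete randomization there is a simpler rule.

\begin{theorem}\label{thm:two}
Consider a balanced, unstratified, completely randomized CRT under the planning model, with any number of levels, any ICCs and any effect size. Suppose that the $t$-test at the 5\% level has at least 80\% power with $N_0$ clusters. Then the ordinary permutation test at the 5\% level has at least 80\% power with $\max(N_0+2,\,12)$ clusters.
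\end{theorem}

\begin{remark}
The two additional clusters cannot be dropped. We have $\Delta>0$ whenever $\delta\ne0$ (Appendix B). At an effect size for which the $t$-test has exactly 80\% power, no exact test with the same number of clusters reaches it.
\end{remark}

\begin{remark}
The type I error guarantee needs no model, so it covers binary and count outcomes. The power statements extend to such outcomes in the following limiting sense. Suppose $n$ is fixed and, for each $z$, the rescaled block-centered unit means converge in distribution to \eqref{eq:model}. The tests are scale invariant and almost everywhere continuous, so their powers converge to those studied here.
\end{remark}

\subsection{Considerations on unbalanced designs}
In an unbalanced CRT, cluster $i$ has correlation matrix $R_i$ and GEE weight $W_i=\mathbf 1'R_i^{-1}\mathbf 1$. Under the Gaussian model its generalized least squares mean is $\mathcal N(\mu+\beta z_i/2,\sigma^2/W_i)$. With the ICCs taken as known, the weighted $t$-test has $N-2$ degrees of freedom. Its randomization version remains exact if the assumed ICCs are wrong.

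\begin{theorem}\label{thm:unbal}
Suppose that the $W_i$ lie between two positive constants and have coefficient of variation $\mathrm{CV}$, and fix $\delta^2=\beta^2\sum_iW_i/(4\sigma^2)$. Under complete randomization, the power of the weighted $t$-test exceeds that of its randomization version by
\[
\frac{h\,c^2\,\mathrm{CV}^2}{2N}+o(N^{-1}).
\]
\end{theorem}

Unequal weights thus change the order of the loss. At the 5\% level, the loss amounts to $1.92\,\mathrm{CV}^2$ clusters.

\section{Numerical study}
Table \ref{tb:num} evaluates the bounds for small completely randomized CRTs, and forms part of the proof of Theorem \ref{thm:two}. No simulation is involved. In this design,
\begin{equation}\label{eq:hyper}
\Pr(\rho=4j/N-1)=\binom{N/2}{j}^2\Big/\binom{N}{N/2},\qquad j=0,\dots,N/2,
\end{equation}
so each $d_k$ is a short sum obtained from \eqref{eq:rec}. The supremum over $k\ge8$ is bounded using the functions $M_k$ of Lemma \ref{lem:tail}. We use $\max\{d_8,\E M_{10}(\rho)\}$ for $N=12,14$ and $\E M_8(\rho)$ otherwise.

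\begin{table}[htbp]\centering\small
\caption{Bounds for complete randomization at the 5\% level. The two power columns assume that the $t$-test has at least 80\% power with $N-2$ clusters, and are derived in Appendix E.}\label{tb:num}
\begin{tabular}{cccccccc}\toprule
&\multicolumn{4}{c}{Upper bounds}&\multicolumn{3}{c}{Lower bounds}\\\cmidrule(lr){2-5}\cmidrule(lr){6-8}
$N$&$10^3d_4$&$10^3d_6$&$10^3\sup_{k\ge8}d_k$&$\Delta$&$K$&$t$-test&Permutation test\\\midrule
12&4.21&1.84&4.42&0.0603&225&0.8760&0.812\\
14&2.43&0.78&1.80&0.0368&410&0.8457&0.801\\
16&1.53&0.38&1.90&0.0299&525&0.8399&0.808\\
18&1.02&0.20&0.82&0.0176&980&0.8353&0.817\\
20&0.72&0.12&0.85&0.0152&1170&0.8317&0.816\\
22&0.52&0.07&0.41&0.0100&1900&0.8288&0.818\\\bottomrule
\end{tabular}
\end{table}

\section{Applications}
\subsection{The RESHAPE trial}
For this four-level trial of diagnostic accuracy in Nepal, Wang et al.\ (2021) obtained $N=22$ municipalities with a predicted power of 82.65\%. Table \ref{tb:num} shows that an exact analysis loses at most one percentage point under the planning model, for any values of the three ICCs. The outcome is binary, so the planning model is an approximation here, as is the original calculation. Within that approximation no further municipalities are needed.

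\subsection{The HALI trial}
For this four-level literacy trial in Kenya, which has a continuous outcome, they obtained $N=36$ tutor zones with a predicted power of 80.87\%. Appendix E gives $K\ge34^4/384>3480$, so $\Delta<0.006$ by \eqref{eq:finite}. The loss is again smaller than the predicted margin above 80\%.

\section{Discussion}
In this article, we have determined the loss of power that exact inference entails in multi-level trials. It is governed by the effective number of allocations, which can be far smaller than the actual number. Complete randomization has exponentially many allocations, but $K$ is only of order $N^3$. That is still enough to make the loss negligible. For complete randomization at the 5\% level and 80\% power, we recommend computing the sample size for the $t$-test, adding one cluster per arm (with at least twelve clusters in all), and using the permutation test. For a restricted scheme, $K$ can be bounded from the list of candidate allocations through \eqref{eq:K} and Lemma \ref{lem:tail}.

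There are three limitations. First, exactness concerns the hypothesis that the intervention has no effect on the outcome distribution, which is stronger than equality of marginal means. Second, power is computed under a Gaussian model, and the power of the $t$-test in Theorem \ref{thm:two} is its noncentral $t$ power. Third, Theorem \ref{thm:unbal} takes the ICCs as known. The additional loss from estimating them is left for future work.

\appendix
\section*{Appendix A. Harmonic preliminaries}
Appendices A--D use only model \eqref{eq:model} with arbitrary unit vectors $v_z$, except for the last step of Appendix C. In these Appendices, expectations involving $X$ are taken at $\delta=0$, so that $\omega=X/|X|$ is uniform on the sphere.

We use three standard facts about spherical harmonics (see Dai and Xu, 2013).
\begin{enumerate}
\item[(i)] \emph{Addition formula.} If $Y_1,\dots,Y_J$ is an orthonormal basis of the harmonics of degree $k$, then $P_k(v'\tilde v)=J^{-1}\sum_jY_j(v)Y_j(\tilde v)$. In particular $d_k\ge0$.
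\item[(ii)] \emph{Laplace's integral.} $P_k(x)=\E(x+\mathrm i\sqrt{1-x^2}\,V)^k$, where $V$ is a coordinate of a uniform unit vector in $\mathbb R^{D-1}$. Also $\E V^{2j}\le(2j-1)!!/(D-1)^j$.
\item[(iii)] The power $x^{2j}$ is a convex combination of $P_0,P_2,\dots,P_{2j}$. The weight of $P_0$ is $(2j-1)!!/\{D(D+2)\cdots(D+2j-2)\}$, and that of $P_{2j}$ is $\prod_{i=1}^{2j-1}(i+D-2)/(2i+D-2)$.
\end{enumerate}

For a Borel set $S\subset(0,1)$, let $a_k(S)^2$ be the squared norm of the degree-$k$ component of $1\{U_z\in S\}$ as a function of $\omega$. This component is a multiple of $P_k(v_z'\omega)$ and vanishes for odd $k$. By (i), the components for $z$ and $\tilde z$ have covariance $a_k(S)^2P_k(v_z'v_{\tilde z})$. Since $U_z$ is uniform, it follows that
\begin{equation}\label{eq:var}
\var\Big(\sum_zp(z)1\{U_z\in S\}\Big)=\sum_ka_k(S)^2d_k\le|S|/K .
\end{equation}

\begin{lemma}\label{lem:tail}
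Let $M_k(x)^2=P_k(x)^2+\{P_{k+1}(x)-xP_k(x)\}^2/(1-x^2)$ for $|x|<1$, and $M_k(\pm1)=1$. With $V$ independent of $\rho$,
\[
\sup_{k\ge2j}d_k\le\E(\rho^2+V^2)^j,\qquad \sup_{k\ge j}d_k\le\E M_j(\rho).
\]
\end{lemma}
\begin{proof}
By (ii), $|P_k(x)|\le\E\{x^2+(1-x^2)V^2\}^{k/2}$. This is nonincreasing in $k$, which gives the first bound. For the second, expanding the squares shows that $M_{k-1}^2=P_k^2+(P_{k-1}-xP_k)^2/(1-x^2)$. By \eqref{eq:rec}, $|P_{k+1}-xP_k|=\{k/(k+D-2)\}|P_{k-1}-xP_k|$. Hence $|P_k|\le M_k\le M_{k-1}$.
\end{proof}

\section*{Appendix B. Proof of Proposition \ref{prop:LS} and an integral formula for $\Delta$}
Given $z$, the likelihood ratio of the data against $\beta=0$, averaged over the sign of $\beta$, is $e^{-\delta^2/2}\cosh(\delta v_z'X)$. The power of $\psi$ is therefore the null expectation of $\sum_zp(z)\psi(z,Y)e^{-\delta^2/2}\cosh(\delta v_z'X)$. For each $Y$, this sum is maximized subject to exactness by rejecting where $|v_z'X|$ is largest. This proves Proposition \ref{prop:LS}.

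Put $b=(D-1)/2$. Under the null, $(v_z'\omega)^2$ is Beta$(1/2,b)$. Denote its density by $f$, its survival function by $Q$ and its moments by $\mu_j$, so that $U_z=Q\{(v_z'\omega)^2\}$. Under \eqref{eq:model}, it is a Poisson mixture of Beta$(1/2+j,b)$ laws. By rotational symmetry about $v_z$, the line through $X$ has likelihood ratio $\ell(U_z)$, where
\[
\ell\{Q(x)\}=L(x)=\sum_{j\ge0}q_jx^j/\mu_j,\qquad q_j=e^{-\delta^2/2}(\delta^2/2)^j/j! .
\]
Let $w=-\ell'\ge0$, so that $\ell(U)=\ell(1)+\int_0^11\{U\le u\}w(u)\,du$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mass}
\int_0^\eta u\,w(u)\,du\le\int_0^\eta\ell(u)\,du\le\min\big(1,\,e^{\delta^2/2}\sqrt\eta\big).
\end{equation}
Define $F(u)=\sum_zp(z)1\{U_z\le u\}$, which has mean $u$. The randomization $t$-test satisfies $\sum_zp(z)\psi(z,Y)1\{U_z\le u\}=\min\{\alpha,F(u)\}$. Its power is therefore
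\begin{equation}\label{eq:powR}
\alpha\ell(1)+\int_0^1\E\min\{\alpha,F(u)\}\,w(u)\,du .
\end{equation}
The power of the $t$-test is the same expression with $u$ in place of $F(u)$. Hence
\begin{equation}\label{eq:rep}
\Delta=\int_0^1R(u)w(u)\,du,\qquad
R(u)=\begin{cases}\E\{F(u)-\alpha\}_+,&u\le\alpha,\\ \E\{\alpha-F(u)\}_+,&u\ge\alpha.\end{cases}
\end{equation}
The function $R$ is continuous. Also $R(\alpha)>0$, because $F(\alpha)$ changes when $\omega$ crosses the boundary of a single cap. So $\Delta>0$ for $\delta\ne0$.

\section*{Appendix C. Proof of Theorem \ref{thm:main}}
\emph{Step 1: Gaussian limits.} As $D\to\infty$, the density of $\sqrt D\,v_z'\omega$ converges to $\varphi$ locally uniformly, and all its moments converge. We have $(t^2/D)^j/\mu_j\le t^{2j}$, with limit $t^{2j}/(2j-1)!!$. So $L(t^2/D)$ and its derivative in $t$ converge locally uniformly to $e^{-\delta^2/2}\cosh(\delta t)$ and its derivative. Consequently $w$ converges uniformly near $\alpha$ to a continuous function, whose value at $\alpha$ is
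\begin{equation}\label{eq:wlim}
\frac{\delta e^{-\delta^2/2}\sinh(\delta c)}{2\varphi(c)}=\frac{h}{2\varphi(c)^2}.
\end{equation}
The orthonormal polynomials of $\sqrt D\,v_z'\omega$ converge to $\He_k/\sqrt{k!}$. Hence, for even $k\ge2$,
\begin{equation}\label{eq:alim}
a_k\{(0,\alpha]\}^2\to4\varphi(c)^2\He_{k-1}(c)^2/k! .
\end{equation}
Both sides sum to $\alpha(1-\alpha)$ by Parseval's identity, so the convergence holds in $\ell^1$. The same is true with any fixed $u$ in place of $\alpha$.

\emph{Step 2: large deviations.} We claim that, for fixed $u$ and $\eta>0$,
\begin{equation}\label{eq:ld}
\Pr\{|F(u)-u|>\eta\}=o(K^{-1}).
\end{equation}
Write $F(u)-u=F_1+F_2$, where $F_1$ collects the harmonics of degree at most $k_0$. A homogeneous polynomial $g$ of degree $k$ satisfies $\E g(X)^4\le9^k\{\E g(X)^2\}^2$ by Gaussian hypercontractivity (Nelson, 1973). The same inequality holds for $g(\omega)$, because $|X|$ is independent of $\omega$ and $\E|X|^{4k}\ge(\E|X|^{2k})^2$. Thus $\E F_1^4\le C(k_0)K^{-2}$. Also $K\,\E F_2^2\le\sum_{k>k_0}a_k\{(0,u]\}^2$, whose limit tends to zero as $k_0\to\infty$. Markov's inequality gives \eqref{eq:ld}.

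\emph{Step 3: the integral away from $\alpha$.} Fix $0<\eta<\min(\alpha,1-\alpha)/2$. We use the inequality $(x-a)_+\le x^2/(4a)$ for $a>0$. With \eqref{eq:var}, it gives $R(u)\le u/(2\alpha K)$ for $u\le\eta$. By \eqref{eq:mass}, this range contributes $O(\sqrt\eta/K)$ to \eqref{eq:rep}.

On $[\eta,\alpha-\eta]$ we have $R(u)\le\Pr\{F(\alpha-\eta)>\alpha\}$, and on $[\alpha+\eta,1]$ we have $R(u)\le\Pr\{F(\alpha+\eta)<\alpha\}$. Since $\int_\eta^1w\le1/\eta$, these ranges contribute $o(K^{-1})$ by \eqref{eq:ld}.

\emph{Step 4: the integral near $\alpha$.} Let $A=F(\alpha)-\alpha$ and $I_s=F(\alpha+s)-F(\alpha)-s$. Then $R(\alpha+s)=\E(-A-I_s-s)_+$. By \eqref{eq:var}, $\E I_s^2\le s/K$. With $\epsilon=\sqrt\eta<1/2$, this gives $\E(|I_s|-\epsilon s)_+\le1/(4\epsilon K)$ for all $s\in(0,\eta]$. Therefore
\[
\E\{-A-(1+\epsilon)s\}_+-\frac1{4\epsilon K}\le R(\alpha+s)\le\E\{-A-(1-\epsilon)s\}_++\frac1{4\epsilon K}.
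\]
For $\theta=1\pm\epsilon$ and $A_-=(-A)_+$,
\[
\int_0^\eta(-A-\theta s)_+\,ds=\frac{A_-^2-(A_--\theta\eta)_+^2}{2\theta},
\]
and $\E(A_--\theta\eta)_+^2\le\Pr(|A|>\eta/2)=o(K^{-1})$. The same argument to the left of $\alpha$ yields $A_+^2$ in place of $A_-^2$. As $\E A^2\le1/K$, we obtain
\[
\int_{\alpha-\eta}^{\alpha+\eta}R(u)\,du=\tfrac12\E A^2+O(\sqrt\eta/K)+o(K^{-1}),
\]
with a constant in $O(\cdot)$ that does not depend on $\eta$. Pass to the limit along the sequence, and then let $\eta\to0$. By \eqref{eq:wlim} and Step 3,
\[
\Delta=\frac{h}{4\varphi(c)^2}\,\E A^2+o(K^{-1}).
\]
The quantity $\E A^2$ is the variance studied by He et al.\ (2019). Substituting \eqref{eq:var} and \eqref{eq:alim} proves \eqref{eq:main}.

\emph{Step 5: the order of the loss.} We now use $v_z=z/\sqrt n$, and regard $\omega$ as a vector in $\mathbb R^n$. Each coordinate has $v_{z,i}^4=n^{-2}$ and $\E\omega_i^4=3D/\{n^2(D+2)\}$. By (iii), and by keeping only the diagonal entries of the tensor,
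\[
d_2+d_4\ge\E\rho^4-\frac3{D(D+2)}=\big\|\E v_z^{\otimes4}-\E\omega^{\otimes4}\big\|^2\ge\frac4{n^3}\Big(\frac{D-1}{D+2}\Big)^2 .
\]
Since $n\le2D$, this shows $D^{-3}\le C(d_2+d_4)$. Lemma \ref{lem:tail} and (iii) give
\[
\sup_{k\ge6}d_k\le4(\E\rho^6+\E V^6)\le C'(D^{-3}+d_2+d_4+d_6).
\]
Thus $K^{-1}\asymp d_2+d_4+d_6$. The condition on $c$ says that $\He_1(c)$, $\He_3(c)$ and $\He_5(c)$ are nonzero. The coefficients in \eqref{eq:main} are nonnegative and summable, so the sum has exact order $K^{-1}$. \qed

\section*{Appendix D. Proof of Theorem \ref{thm:finite}}
\begin{lemma}\label{lem:curv}
If $D\ge11$, then $u^2w(u)\le1/2$ for all $u\le0.1$ and all $\delta$.
\end{lemma}
\begin{proof}
Let $u=Q(x)$. Then $u^2w(u)=\sum_{j\ge1}q_jg_j$, where $g_j=Q(x)^2jx^{j-1}/\{f(x)\mu_j\}$. It suffices to bound each $g_j$.

In the variable $y=-\log(1-t)$, the Beta$(1/2,b)$ density is proportional to $(1-e^{-y})^{-1/2}e^{-by}$. It is log-convex, so its survival function is log-convex as well. Its hazard at $t=x$ is $\gamma=(1-x)f(x)/Q(x)$, and $\gamma\ge b\ge5$ because the first factor of the density decreases. The tangent line bound gives $Q(t)\ge Q(x)\{(1-t)/(1-x)\}^\gamma$ for all $t$. Insert this in $\mu_j=\int_0^1jt^{j-1}Q(t)\,dt$. With $i=j-1$ and $k=\gamma+1\ge6$, we find
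\[
g_j\le\frac{k}{k-1}\binom{i+k}{i}x^i(1-x)^k\le\frac65\binom{i+k}{i}x^i(1-x)^k .
\]
The binomial term is at most $0.4$, as we now check.

For $i=0$, write $x=\tau^2/(2b+\tau^2)$, where the $t$ quantile $\tau$ exceeds $1.64$ because $u\le0.1$. Then $(1-x)^k\le\{1+\tau^2/(2b)\}^{-b}\le(1+1.64^2/10)^{-5}<0.31$. For $i=1$, the maximum over $x$ is $(1+1/k)^{-k}\le(6/7)^6<0.4$. For $i\ge2$, Stirling's formula bounds the maximum over $x$ by $\{(1/i+1/k)/(2\pi)\}^{1/2}<0.33$.
\end{proof}

Let $\nu(du)=u\,w(u)\,du$. This measure has mass at most one by \eqref{eq:mass}. By Lemma \ref{lem:curv}, its density with respect to $du/u$ is at most $1/2$ on $(0,2\alpha]$. From $T_+=(|T|+T)/2$, the Cauchy--Schwarz inequality and \eqref{eq:var}, we get the bound of Scarf (1958),
\[
\frac{R(u)}u\le r(u)=\frac{\sqrt{u/K+(u-\alpha)^2}-|u-\alpha|}{2u}.
\]
Thus $\Delta\le\int_0^\infty\nu\{r>y\}\,dy$. Put $\epsilon=1/(4\alpha K)\le1/8$. The inequality $r(u)>y$ is equivalent to $y^2u+y|u-\alpha|<\alpha\epsilon$. It has no solution for $y\ge\sqrt\epsilon$. For $\epsilon<y<\sqrt\epsilon$, it holds exactly when
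\[
\frac{\alpha(y-\epsilon)}{y(1-y)}<u<\frac{\alpha(y+\epsilon)}{y(1+y)},
\]
and this interval lies in $(0,2\alpha)$. Bound $\nu\{r>y\}$ by one for $y\le5\epsilon/4$, and use the density bound for larger $y$. Since $\log\{(1+y)/(1-y)\}\ge2y$,
\[
\Delta\le\frac{5\epsilon}4+\frac12\int_{5\epsilon/4}^{\sqrt\epsilon}\Big(\log\frac{y+\epsilon}{y-\epsilon}-2y\Big)dy
=\frac\epsilon2\Big\{\frac32+\Psi(\epsilon^{-1/2})-\Psi(5/4)+\frac{25\epsilon}{16}\Big\},
\]
where $\Psi(t)=\int_{t-1}^{t+1}(1+\log s)\,ds$. By concavity $\Psi(t)\le2+2\log t$, and $\Psi(5/4)>2.17$. The braces therefore contain at most $1.53+\log(1/\epsilon)<3+\log(\alpha K)$. This proves \eqref{eq:finite}. \qed

\section*{Appendix E. Proofs of Example \ref{ex:complete} and Theorem \ref{thm:two}}
\emph{Proof of Example \ref{ex:complete}.} Here $\rho$ is the average of $B$ independent variables with law \eqref{eq:hyper}, with $m$ in place of $N$. Each has second moment $1/(m-1)$ and fourth moment $(3m-8)/\{m(m-1)(m-3)\}$. Hence $\E\rho^2=1/D$ and $\E\rho^4=3/D^2+\kappa_m/D^3$. By (iii), $d_2=0$ and
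\begin{equation}\label{eq:d4}
d_4=\frac{(D+2)(D+4)}{D^2-1}\Big\{\frac6{D^2(D+2)}+\frac{\kappa_m}{D^3}\Big\}\sim\frac{6+\kappa_m}{D^3}.
\end{equation}
A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov, 1982). So $\sqrt D\rho$ is a standardized Bernoulli sum, whose variance before standardization is $n^2/(16D)\to\infty$. All its moments therefore converge to the normal ones. By (iii), $d_6=o(D^{-3})$, and by Lemma \ref{lem:tail}, $\sup_{k\ge8}d_k=O(D^{-4})$. Theorem \ref{thm:main} now gives \eqref{eq:complete}. \qed

\begin{lemma}\label{lem:large}
For an unstratified, completely randomized CRT with $N\ge24$, we have $d_4\le5/(N-2)^3$ and $\sup_{k\ge6}d_k\le384/(N-2)^4$.
\end{lemma}
\begin{proof}
By \eqref{eq:d4}, $d_4=4(N+3)/\{N^2(N-1)(N-3)\}$, which gives the first claim. We next show that
\begin{equation}\label{eq:mom}
\E\rho^{2j}\le(2j-1)!!/(N-2)^j,\qquad j=1,\dots,4.
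\end{equation}
The variable $T=N\rho/4$ is symmetric and lies on the lattice $\mathbb Z+N/4$. For $x\ge0$ in its support, put $y=(2x+1)/(N/2+1)$. Then
\[
\frac{\Pr(T=x+1)}{\Pr(T=x)}=\Big(\frac{1-y}{1+y}\Big)^2\le e^{-4y}=\frac{q(x+1)}{q(x)},
\]
where $q(x)=e^{-x^2/(2s^2)}$ and $s^2=(N+2)/16$. So $|T|$ is stochastically smaller than it would be under the law proportional to $q$ on the whole lattice. Poisson summation gives
\[
\sum_xx^{2j}q(x)=\sqrt{2\pi}\,s^{2j+1}\{(2j-1)!!+\theta_j\},\qquad
|\theta_j|\le2\sum_{l\ge1}|\He_{2j}(l\sqrt a)|\,e^{-l^2a/2},
\]
with $a=(2\pi s)^2>64$. For $0\le j\le4$ and $t\ge8$ we have $|\He_{2j}(t)|\le t^8$. Hence $|\theta_j|\le3a^4e^{-a/2}\le N^{-2}$. It follows that $\E T^{2j}\le(2j-1)!!\,s^{2j}/(1-4/N^2)$. Since $16s^2/N^2=(1-4/N^2)/(N-2)$, this proves \eqref{eq:mom}.

By Lemma \ref{lem:tail}, (ii) and \eqref{eq:mom}, $\sup_{k\ge8}d_k\le\E(\chi_2^2)^4/(N-2)^4=384/(N-2)^4$. For $D\ge23$, the weight of $P_6$ in $x^6$ exceeds $1/2$. Therefore
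\[
d_6\le30\Big\{\frac1{(N-2)^3}-\frac1{(N-1)(N+1)(N+3)}\Big\}\le\frac{270}{(N-2)^4}.\qedhere
\]
\end{proof}

\emph{Proof of Theorem \ref{thm:two}.} Let $N=\max(N_0+2,12)$. The power of the $t$-test increases with $\delta^2$. It also increases with $D$, since the $t$-test is most powerful among tests based on the line through $X$, which include the $t$-tests that discard some residual coordinates. As $\delta^2$ is proportional to the number of clusters, the $t$-test has at least 80\% power with $N-2$ clusters.

\emph{The gain from two clusters.} The type II error rate of the $t$-test is log-concave in $\delta^2$ (Finner and Roters, 1997). We recall the reason. It equals $\sum_jq_jI_j$, where $I_j$ is the Beta$(1/2+j,b)$ distribution function at the critical value $x$. The differences $I_j-I_{j+1}$ have successive ratios $x(j+b+1/2)/(j+3/2)$, which decrease in $j$. So $I_{j+1}/I_j$ decreases too. The logarithmic derivative in $\delta^2$ is the average of $(I_{j+1}/I_j-1)/2$ with weights $q_jI_j$. These weights increase stochastically with $\delta^2$, so the derivative decreases.

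The type II error rate is $0.95$ at $\delta=0$ and at most $0.2$ with $N-2$ clusters. By log-concavity, the power of the $t$-test with $N$ clusters is at least
\begin{equation}\label{eq:gain}
1-0.2\,(4/19)^{2/(N-2)} .
\end{equation}
For $N=12$ we use instead two values of the noncentral $t$ power. It is $0.7905$ with 8 degrees of freedom at $\delta^2=10$, and $0.8764$ with 10 degrees of freedom at $\delta^2=12$. Hence 80\% power with ten clusters implies power above $0.876$ with twelve.

\emph{The effect of not randomizing at the boundary.} There are $J=\frac12\binom N{N/2}$ pairs $\pm z$, and almost surely no other ties. The ordinary permutation test is thus the randomization $t$-test at level $\alpha'=\lfloor\alpha J\rfloor/J$. By \eqref{eq:powR}, the power of the latter is concave in its level and vanishes at level zero. So the ordinary test has power at least $(\alpha'/\alpha)(\text{power of the $t$-test}-\Delta)$. For $12\le N\le22$, this bound is the last column of Table \ref{tb:num}, and it exceeds $0.8$.

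\emph{The case $N\ge24$.} Put $x=N-2\ge22$. Lemma \ref{lem:large} gives $K\ge11x^3/192$. Let $B(x)$ be the right side of \eqref{eq:finite} at this value of $K$ and $\alpha=0.05$. That side decreases in $K$, so $\Delta\le B(x)$. Also $1-\alpha'/\alpha\le20/J$. By \eqref{eq:gain}, it suffices to show that
\[
0.2\,x\{1-(4/19)^{2/x}\}\ge xB(x)+20x/J .
\]
The left side increases with $x$, and both terms on the right decrease. At $x=22$, the left side exceeds $0.5811$, while the two terms on the right are below $0.5787$ and $0.0004$. \qed

\section*{Appendix F. Proofs of Example \ref{ex:constr} and Theorem \ref{thm:unbal}}
\begin{lemma}\label{lem:slice}
Under complete randomization with $B=1$ and $N\ge16$, for every $q\ge2$, vector $a$ and symmetric matrix $M$,
\[
\|a'z\|_q\le2\sqrt q\,|a|,\qquad\|z'Mz-\E z'Mz\|_q\le3q\|M\|_F .
\]
\end{lemma}
\begin{proof}
Let $\xi$ have independent uniform signs, and obtain $z$ by reversing $|\sum_i\xi_i|/2$ randomly chosen majority signs. The joint law is invariant under permutations and under a global change of sign. Hence $z$ is completely randomized, $\E(\xi_i\mid z)=c_1z_i$, and $\E(\xi_i\xi_j\mid z)=c_0+c_2z_iz_j$ for $i\ne j$. Since $\Pr(\xi_i\ne z_i\mid z)\le1/(2\sqrt N)$, we have $c_1,c_2\ge1/2$. Moreover,
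\[
\E(a'\xi\mid z)=c_1a'z,\qquad \E\Big(\sum_{i\ne j}M_{ij}\xi_i\xi_j\Bigm|z\Big)=c_2(z'Mz-\E z'Mz),
\]
because the second conditional expectation has mean zero. A polynomial $g$ of degree $k$ in $\xi$ satisfies $\|g\|_q\le(q-1)^{k/2}\|g\|_2$ (Bonami, 1970). Jensen's inequality completes the proof.
\end{proof}

\emph{Proof of Example \ref{ex:constr}.} The scheme has density at most $1/\pi$ with respect to complete randomization. Let $q=4\log(e/\pi)$, and let $M=\E_pv_zv_z'-\Pi/D$, where $\Pi$ projects onto the contrasts. Under complete randomization $\E v_zv_z'=\Pi/D$. By H\"older's inequality and Lemma \ref{lem:slice},
\[
\|M\|_F^2=\E_p\{v_z'Mv_z-\mathrm{tr}(M\Pi)/D\}\le3\pi^{-1/q}q\|M\|_F/N .
\]
So $d_2=O(q^2/N^2)$. Conditioning on $\tilde z$ gives in the same way $\E\rho^4\le16\pi^{-4/q}q^2/N^2$. By Lemma \ref{lem:tail}, $K^{-1}=O(q^2/N^2)$, and Theorem \ref{thm:main} gives \eqref{eq:constr}.

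For sharpness, let $j$ be the largest even integer with $2^{-j}\ge\pi$. Fix the assignments of $j$ clusters, half to each arm. This retains at least a fraction $2^{-j}$ of the allocations. The matrix $M$ then has $j(j-1)$ entries of absolute value at least $1/(2N)$. Hence $d_2\ge j(j-1)/(4N^2)$, and \eqref{eq:main} gives the matching lower bound. \qed

\medskip
\emph{Proof of Theorem \ref{thm:unbal}.} Let $a_i=W_i/\sum_jW_j$ and $s_z=a'z$. Standardize the cluster means and project out the intercept. This gives \eqref{eq:model} with $D=N-1$, with $v_{z,i}=\sqrt{a_i}(z_i-s_z)/\sqrt{1-s_z^2}$, and with $\delta_z=\delta\sqrt{1-s_z^2}$ in place of $\delta$.

The bounds on the weights keep $|s_z|$ away from one. By Lemma \ref{lem:slice}, both $s_z$ and $T=\sum_ia_iz_i\tilde z_i$ are $O(N^{-1/2})$ in every $L^q$. Hence
\[
\rho=\frac{T-s_zs_{\tilde z}}{\sqrt{(1-s_z^2)(1-s_{\tilde z}^2)}}=T+O(N^{-1})
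\]
in every $L^q$. Also $\E T^2=\sum_ia_i^2+O(N^{-2})=(1+\mathrm{CV}^2)/N+O(N^{-2})$. Thus $d_2=\mathrm{CV}^2/N+o(N^{-1})$, and $\sup_{k\ge4}d_k=O(N^{-2})$ by Lemma \ref{lem:tail}. If every $\delta_z$ equalled $\delta$, then \eqref{eq:main} would give the claim.

It remains to replace $\delta_z$ by $\delta$. Let $G_z\in[-1,1]$ be the difference of the two tests at allocation $z$, and let $\E_\delta$ denote expectation under $\mathcal N(\delta v_z,I_D)$. Differentiating the Gaussian density twice gives
\[
|\E_{\delta_z}G_z-\E_\delta G_z|\le|\delta_z-\delta|\,(\E_\delta|G_z|)^{1/2}+(\delta_z-\delta)^2 .
\]
We have $\sum_zp(z)(\delta_z-\delta)^2=O(N^{-2})$. Under the null, $\sum_zp(z)\E_0|G_z|=\E_0|F(\alpha)-\alpha|\to0$. The likelihood ratio has bounded second moment, so $\sum_zp(z)\E_\delta|G_z|\to0$ as well. By the Cauchy--Schwarz inequality, the replacement changes the loss by $o(N^{-1})$. \qed

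\begin{thebibliography}{99}\small
\bibitem{ABZ} Albers, W., Bickel, P. J. and van Zwet, W. R. (1976). Asymptotic expansions for the power of distribution free tests in the one-sample problem. \emph{Annals of Statistics} 4, 108--156.
\bibitem{BZ} Bickel, P. J. and van Zwet, W. R. (1978). Asymptotic expansions for the power of distributionfree tests in the two-sample problem. \emph{Annals of Statistics} 6, 937--1004.
\bibitem{Bon} Bonami, A. (1970). \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Annales de l'Institut Fourier} 20, 335--402.
\bibitem{BF} Braun, T. M. and Feng, Z. (2001). Optimal permutation tests for the analysis of group randomized trials. \emph{Journal of the American Statistical Association} 96, 1424--1432.
\bibitem{DX} Dai, F. and Xu, Y. (2013). \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer.
\bibitem{DGS} Delsarte, P., Goethals, J. M. and Seidel, J. J. (1977). Spherical codes and designs. \emph{Geometriae Dedicata} 6, 363--388.
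\bibitem{FR} Finner, H. and Roters, M. (1997). Log-concavity and inequalities for chi-square, $F$ and beta distributions with applications in multiple comparisons. \emph{Statistica Sinica} 7, 771--787.
\bibitem{Gail} Gail, M. H., Mark, S. D., Carroll, R. J., Green, S. B. and Pee, D. (1996). On design considerations and randomization-based inference for community intervention trials. \emph{Statistics in Medicine} 15, 1069--1092.
\bibitem{He} He, H. Y., Basu, K., Zhao, Q. and Owen, A. B. (2019). Permutation $p$-value approximation via generalized Stolarsky invariance. \emph{Annals of Statistics} 47, 583--611.
\bibitem{Hoe} Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Annals of Mathematical Statistics} 23, 169--192.
\bibitem{KC} Kauermann, G. and Carroll, R. J. (2001). A note on the efficiency of sandwich covariance matrix estimation. \emph{Journal of the American Statistical Association} 96, 1387--1396.
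\bibitem{KK} Kim, Y. and Kim, I. (2026). When do generalized permutation tests achieve optimal power? A dispersion characterization. arXiv:2606.00578.
\bibitem{KH} Koning, N. W. and Hemerik, J. (2024). More efficient exact group invariance testing: using a representative subgroup. \emph{Biometrika} 111, 441--458.
\bibitem{Kr} Krieger, A. M., Azriel, D., Sklar, M. and Kapelner, A. (2020). Improving the power of the randomization test. arXiv:2008.05980.
\bibitem{LS} Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. \emph{Annals of Mathematical Statistics} 20, 28--45.
\bibitem{Li} Li, F., Lokhnygina, Y., Murray, D. M., Heagerty, P. J. and DeLong, E. R. (2016). An evaluation of constrained randomization for the design and analysis of group-randomized trials. \emph{Statistics in Medicine} 35, 1565--1579.
\bibitem{Mo} Moulton, L. H. (2004). Covariate-based constrained randomization of group-randomized trials. \emph{Clinical Trials} 1, 297--305.
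\bibitem{Ne} Nelson, E. (1973). The free Markoff field. \emph{Journal of Functional Analysis} 12, 211--227.
\bibitem{NS} Nordin, M. and Schultzberg, M. (2022). Properties of restricted randomization with implications for experimental design. \emph{Journal of Causal Inference} 10, 227--245.
\bibitem{Sc} Scarf, H. (1958). A min-max solution of an inventory problem. In \emph{Studies in the Mathematical Theory of Inventory and Production}, 201--209. Stanford University Press.
\bibitem{VM} Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory of Probability and Its Applications} 27, 734--743.
\bibitem{Wang} Wang, X., Turner, E. L., Preisser, J. S. and Li, F. (2021). Power considerations for generalized estimating equations analyses of four-level cluster randomized trials. arXiv preprint.
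\end{thebibliography}
\end{document}
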